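\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={16cm,23cm},centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{The Gaussian isoperimetric problem with prescribed barycenter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}
\small
\noindent{\bf Abstract.}
We minimize the Gaussian perimeter among sets with prescribed volume and prescribed barycenter. If the volume is at least $\Phi(2)\approx0.977$, then in every dimension and for every barycenter the only minimizers are strips, in general not symmetric. This contains the theorem of Barchiesi and Julin on the perimeter penalized by the barycenter, and gives it an explicit range. For every volume larger than $1/2$ the same conclusion holds when the length of the barycenter is close to maximal. At volume $1/2$ it fails.
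\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\noindent
Half-spaces minimize the Gaussian perimeter at fixed Gaussian volume \cite{Bor,ST}. They also push the barycenter as far from the origin as the volume allows, so the problem changes once the barycenter is held back. The best known instance is the problem for symmetric sets, $E=-E$, which goes back to Barthe \cite{Barthe}. The conjectured minimizers are the round cylinders $B^k_\rho\times\R^{n-k}$ and their complements \cite[Conjecture 1.3]{He1}.

The work closest to this paper is that of Barchiesi and Julin \cite{BJ}. They add to the perimeter a multiple of the squared length of the barycenter, as in the work on the quantitative isoperimetric inequality \cite{BBJ}; see also \cite{Eldan}. They prove that if the volume exceeds a certain dimension-free value, which they do not compute, then the minimizer is a half-space or a symmetric strip. This settles the symmetric conjecture for such volumes. For other volumes, Heilman \cite{He1,He2} obtained convexity and partial classification results under additional hypotheses. Barchiesi, Cagnetti and Julin \cite{BCJ} introduced a rearrangement for coordinate-wise symmetric sets, and Milman \cite{Mil} used their results to prove the conjecture in the plane. The symmetric problem on the sphere is treated by Viana \cite{Viana}.

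The quadratic penalization detects only the two extreme lengths of the barycenter. Here we find the least perimeter for every length. Let $\gamma$ be the standard Gaussian measure on $\R^n$, let $\varphi$ and $\Phi$ be its density and distribution function on $\R$, and let $I=\varphi\circ\Phi^{-1}$. The perimeter and the barycenter of a set $E$ are
\[
P(E):=(2\pi)^{-n/2}\int_{\pa^*E}e^{-|x|^2/2}\,d\mathcal H^{n-1},\qquad b(E):=\int_Ex\,d\gamma,
\]
with $P(E)=\infty$ if $E$ is not of locally finite perimeter. The perimeter in \cite{BJ} is $\sqrt{2\pi}\,P$. Sets are identified up to null sets. For $0<\gamma(E)<1$ one has $|b(E)|\le I(\gamma(E))$, with equality only for half-spaces.

A \emph{strip} is a set $\{x:-\beta<x\cdot\omega<\alpha\}$ with $|\omega|=1$ and $0\le\alpha\le\beta\le\infty$. In particular, half-spaces of volume at least $1/2$ are strips. Given $v\in[1/2,1)$ and $r\in[0,I(v)]$, exactly one pair $(\alpha,\beta)$ satisfies
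\begin{equation}\label{strip}
\Phi(\alpha)+\Phi(\beta)-1=v,\qquad\varphi(\alpha)-\varphi(\beta)=r .
\end{equation}
The corresponding strips have volume $v$, barycenter of length $r$, and perimeter
\[
J(v,r):=\varphi(\alpha)+\varphi(\beta).
\]

\begin{mtheorem}
Let $s\ge2$. For every $n$ and every Borel set $E\subset\R^n$ with $\gamma(E)=\Phi(s)$,
\begin{equation}\label{main}
P(E)\ge J\bigl(\Phi(s),|b(E)|\bigr),
\end{equation}
and equality holds if and only if $E$ is a strip.
\end{mtheorem}

Thus, for these volumes, \eqref{main} is the optimal lower bound for the perimeter in terms of volume and barycenter. Adding any function of $|b(E)|$ to the perimeter leads to a problem in one real variable. For the functional of \cite{BJ} we obtain the following. Here $a=a(s)$ is defined by $2\Phi(a)-1=\Phi(s)$.

\begin{corollary}\label{cor1}
Let $s\ge2$ and $\varrho_s:=2\bigl(2\varphi(a)-\varphi(s)\bigr)/\varphi(s)^2$. The minimizers of $P(E)+\frac\varrho2|b(E)|^2$ under the constraint $\gamma(E)=\Phi(s)$ are the half-spaces if $0\le\varrho<\varrho_s$, the symmetric strips if $\varrho>\varrho_s$, and the sets of both kinds if $\varrho=\varrho_s$.
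\end{corollary}

The case $b(E)=0$ of the Main Theorem reads as follows.

\begin{corollary}\label{cor2}
Let $s\ge2$. Every set with volume $\Phi(s)$ and barycenter zero, and in particular every symmetric set with this volume, satisfies $P(E)\ge2\varphi(a)$. Equality holds only for symmetric strips.
\end{corollary}

Near the half-spaces the volume need not be large.

\begin{theorem}\label{all}
For every $s>0$ there is $r_s<\varphi(s)$, independent of $n$, such that \eqref{main} and its equality case hold for all sets with $\gamma(E)=\Phi(s)$ and $|b(E)|\ge r_s$. For $s=0$ no such $r_s$ exists.
\end{theorem}

Volumes below $1/2$ are covered by taking complements.

We have not found the optimal range in the Main Theorem. The number $2$ cannot be replaced by $1/2$: at volume $\Phi(1/2)$ the symmetric strip has perimeter $0.475\ldots$, while the cylinder over a disk has perimeter $0.473\ldots$. Nor do we settle the symmetric conjecture for $n\ge3$ and intermediate volumes. Section \ref{sec sym} records a conditional result in that direction.

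The proof consists in minimizing $P(E)-J(\gamma(E),|b(E)|)$. At a minimizer the Lagrange multipliers are controlled by those of a strip, and the second variation is bounded below in terms of the Hessian of $J$. This comparison with a model profile is in the spirit of Milman and Neeman \cite{MN}. As in \cite{MR,BBJ,BJ}, we test the second variation with translations. Unless the set is one dimensional, the test forces the covariance matrix of its boundary measure to be large. The first variation, on the other hand, bounds this matrix from above. That bound (Lemma \ref{cov}) refines the Caccioppoli inequalities of \cite{BJ} and is the main step. It is accurate enough to pass from $\R^n$ to $\R$ at once, without a planar analysis and without regularity theory.

\section{Notation and set-up}

\noindent
We refer to \cite{Ma} for sets of finite perimeter. Let $0<P(E)<\infty$, let $\nu$ be the exterior normal, and let $\sigma$ be the measure $(2\pi)^{-n/2}e^{-|x|^2/2}\mathcal H^{n-1}$ restricted to $\pa^*E$. We write
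\[
\la f\ra:=\frac1{P(E)}\int f\,d\sigma,\qquad\|f\|:=\la|f|^2\ra^{1/2},\qquad x_z:=x\cdot z,\qquad\nu_z:=\nu\cdot z .
\]
The divergence theorem takes the form
\begin{equation}\label{div}
\int_E(\dv Y-x\cdot Y)\,d\gamma=\int Y\cdot\nu\,d\sigma .
\end{equation}
In particular $b(E)=-\int\nu\,d\sigma$ and $|b(E)|\le P(E)$. We choose a unit vector $e$ with $b(E)=-|b(E)|e$, arbitrary if $b(E)=0$, and set
\[
t:=\nu_e,\qquad\tau:=\la t\ra=\frac{|b(E)|}{P(E)},\qquad\text{so that}\quad\la\nu\ra=\tau e .
\]

Next we differentiate $J$. The map $(\alpha,\beta)\mapsto(v,r)$ in \eqref{strip} has Jacobian $(\alpha+\beta)\varphi(\alpha)\varphi(\beta)>0$, and exchanging $\alpha$ and $\beta$ changes the sign of $r$. Hence $J$ extends to a smooth even function of $r$, and $J(v,|b|)$ is smooth on $\{1/2<v<1,\ |b|<I(v)\}$. Put
\begin{equation}\label{par}
p:=\frac{\beta-\alpha}{\beta+\alpha},\quad\bar c:=\alpha(1+p)=\beta(1-p),\quad
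\eta:=\frac{\beta^2-\alpha^2}4=\frac{p\,\bar c^2}{(1-p^2)^2},\quad\theta:=\frac rJ=\tanh\eta .
\end{equation}
Differentiating \eqref{strip} we find $dJ=-\bar c\,dv-p\,dr$ and, at fixed $v$,
\[
\frac{dp}{dr}=\frac2{(\alpha+\beta)^3}\Bigl(\frac\alpha{\varphi(\beta)}+\frac\beta{\varphi(\alpha)}\Bigr).
\]
Since $2\varphi(\alpha)=J(1+\theta)$ and $2\varphi(\beta)=J(1-\theta)$, this gives
\begin{equation}\label{derJ}
\pa_vJ=-\bar c,\qquad\pa_rJ=-p,\qquad-J\,\pa_r^2J=\frac{(1-p^2)^2(1-p\theta)}{\bar c^2(1-\theta^2)} .
\end{equation}
We have $\alpha\ge\Phi^{-1}(v)$, and therefore $r\le J\le2I(v)-r$. Setting $J(v,r):=I(v)$ for $r\ge I(v)$, we obtain a continuous function on $(1/2,1]\times[0,\infty)$.

Both theorems are proved by minimizing a functional
\begin{equation}\label{G}
\G(E):=P(E)-\Psi\bigl(\gamma(E),|b(E)|\bigr)\qquad\text{among sets with }\ 1/2\le\gamma(E)\le v_1 .
\end{equation}
Here $\Psi$ is bounded, continuous and nonincreasing in $v$, and it has the form $\Psi(v,r)=\Psi_0(\max\{v,v_0\},r)$ with $1/2<v_0<v_1\le1$. A minimizer exists by compactness in $L^1(\gamma)$ and lower semicontinuity of the perimeter. We call a minimizer $E$ \emph{interior} if $1/2<\gamma(E)<v_1$ and the function $\Psi_0(v,|b|)$ is $C^2$ near $(\max\{\gamma(E),v_0\},b(E))$. For an interior minimizer we define
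\[
p:=-\pa_r\Psi,\qquad A:=-P(E)\,D^2_b\bigl[\Psi(v,|b|)\bigr],
\]
both evaluated at $(\gamma(E),b(E))$. We will always have $0\le p<1$ and $A\ge0$. If $b(E)\ne0$, the matrix $A$ has eigenvalue $-P(E)\pa_r^2\Psi$ on $e$ and eigenvalue $p/\tau$ on $e^\perp$.

\begin{lemma}\label{var}
Let $E$ be an interior minimizer. There is a constant $c$ with $0\le c\le-\pa_v^+\Psi$ such that, with $w:=c-px_e$,
\begin{equation}\label{first}
\la\dv Y-\nu\cdot DY\nu-x\cdot Y+w\,Y\cdot\nu\ra=0
\end{equation}
for all smooth fields $Y$ such that $Y$ and $DY$ have polynomial growth. Moreover, for every unit vector $\omega\perp e$, and for every unit vector $\omega$ if $b(E)=0$,
\begin{equation}\label{second}
\la\nu_\omega^2\ra\le g\cdot Ag,\qquad\text{where }g:=\la\nu_\omega x\ra .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Psi$ is Lipschitz near $(\gamma(E),|b(E)|)$, comparison with $E\cup(\R^n\setminus B_R)$ gives $\sigma(\R^n\setminus B_R)\le C_ER^ne^{-R^2/2}$ for large $R$. So $\sigma$ has all exponential moments, which justifies the cut-offs and differentiations below.

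Freeze $v=\gamma(E)$ and let $\G_v(F):=P(F)-\Psi(v,|b(F)|)$. Choose a compactly supported field $Z$ with $\int Z\cdot\nu\,d\sigma=1$, and let $-c$ be the first variation of $\G_v$ along $Z$. Moving $E$ along $\pm Z$ gives $0\le-\pa_v^-\Psi\le c\le-\pa_v^+\Psi$. By the implicit function theorem, the flow of $Z$ can be used to restore the volume in any other variation. Hence $E$ is a critical point of $\G_v+c\gamma$, which is \eqref{first}.

Now let $E_\lambda:=E+\lambda\omega$ and $k_\lambda:=e^{-\lambda x_\omega-\lambda^2/2}$. Then
\[
P(E_\lambda)=\int k_\lambda\,d\sigma,\qquad\frac d{d\lambda}\gamma(E_\lambda)=\int\nu_\omega k_\lambda\,d\sigma,\qquad b(E_\lambda)=-\int\nu\,k_\lambda\,d\sigma .
\]
As $\la\nu_\omega\ra=0$, the volume correction is of order $\lambda^2$. Minimality therefore gives
\begin{equation}\label{sec0}
0\le\frac1{P(E)}\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}(\G_v+c\gamma)(E_\lambda)
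=\la(1+pt)(x_\omega^2-1)\ra-c\la x_\omega\nu_\omega\ra+\la x_\omega\nu\ra\cdot A\la x_\omega\nu\ra .
\end{equation}
For $\omega\perp e$ and any $z$, the fields $x_\omega z-x_z\omega$ and $(x_\omega^2-1)e-x_ex_\omega\omega$ satisfy $\dv Y=x\cdot Y$. So \eqref{div} yields $\la x_\omega\nu\ra=g$ and $\la(x_\omega^2-1)t\ra=\la x_ex_\omega\nu_\omega\ra$. Taking $Y=x_\omega\omega$ in \eqref{first}, we see that the first two terms on the right of \eqref{sec0} add up to $-\la\nu_\omega^2\ra$. If $b(E)=0$, then $p=0$ and the same computation applies to every $\omega$.
\end{proof}

\section{Reduction to the one dimensional case}

\noindent
We begin with the bound on the covariance of the boundary measure. For $0\le p<1$ and $0\le\tau\le1$ let
\[
\Xi(p,\tau):=\frac1{1-p^4}\Bigl(1+\frac{2p^2(1+p)}{1+p\tau}\Bigr).
\]

\begin{lemma}\label{cov}
Assume \eqref{first} with $c\ge0$ and $0\le p<1$. Let $C\ge\max\{c,\,2(1+p\tau)\sqrt{1-p^2}\}$ and
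\begin{equation}\label{B}
B:=\frac{C^2(1-\tau^2)}{(1-p^2)^2}\,\Xi(p,\tau).
\end{equation}
Then for every unit vector $z$,
\[
\bigl\|x_z-\la x_z\ra\bigr\|^2\le B+\frac{2\tau^2}{1+p^2}\bigl(1-(z\cdot e)^2\bigr).
\]
\end{lemma}

\begin{proof}
Write
\[
h:=1+pt,\quad q:=1+p\tau,\quad m:=1-\tau^2,\quad N:=\la1-t^2\ra,\quad W:=\frac Cq,\quad w_0:=\frac cq,\quad\delta:=w-w_0 .
\]
Then $0\le w_0\le W$ and $W^2\ge4(1-p^2)$.

\smallskip\noindent
\textbf{Step 1.} We estimate $\delta$. The fields $Y=pe$ and $Y=pwe$ in \eqref{first} give $\la hw-c\ra=0$ and $\la w(hw-c)\ra=p^2N$. Since $hw-c=h\delta+pw_0(t-\tau)$, these identities become
\begin{equation}\label{delta}
\la h\delta\ra=0,\qquad D^2:=\la h\delta^2\ra=p^2N-pw_0\la\delta(t-\tau)\ra .
\end{equation}
Let $T^2:=\la(t-\tau)^2/h\ra$. Divide the algebraic identity
\[
(1-p^2)(t-\tau)^2+q^2(1-t^2)=h\,\bigl[qm-(2\tau q+pm)(t-\tau)\bigr]
\]
by $h$ and average. As $h\le2$ and $q\ge1$, we get $(1-p^2)T^2\le qm-N/2$. By \eqref{delta} and the Cauchy--Schwarz inequality, $D^2\le p^2N+pWDT$. Hence
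\[
D^2\le2p^2N+p^2W^2T^2\le\frac{p^2W^2qm}{1-p^2},
\]
where we used $W^2\ge4(1-p^2)$. We also have $h\ge1-p$ and $q(1-\tau t)=mh-(\tau+p)(t-\tau)$. Therefore
\begin{equation}\label{delta2}
\|\delta\|^2\le\frac{p^2W^2qm}{(1-p)(1-p^2)},\qquad
|\la\delta(1-\tau t)\ra|\le\frac{\tau+p}q\,DT\le\frac{pWm(\tau+p)}{1-p^2}.
\end{equation}

\smallskip\noindent
\textbf{Step 2.} Let $f:=x_z-\la x_z\ra$ and $\tilde\nu:=\nu-\tau e$. A prime will denote the projection on $z^\perp$. Since $\la f\ra=0$, the field $Y=fz$ in \eqref{first} gives
\[
\|f\|^2=\la1-\nu_z^2\ra+\la fw\nu_z\ra=\tau^2|e'|^2+\|\tilde\nu'\|^2+\la f(w_0\tilde\nu_z+\delta\nu_z)\ra .
\]
By convexity of the norm we can choose the sign in $V:=\pm W\tilde\nu+\delta\nu$ so that $\|w_0\tilde\nu_z+\delta\nu_z\|\le\|V_z\|$. By Young's inequality the last term above is then at most $\frac{1-p^2}2\|f\|^2+\frac1{2(1-p^2)}\|V_z\|^2$. Moreover
\[
2(1-p^2)\|\tilde\nu'\|^2\le\tfrac12\|W\tilde\nu'\|^2\le\|V'\|^2+\|\delta\|^2 .
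\]
Together these give
\begin{equation}\label{almost}
\|f\|^2\le\frac{2\tau^2|e'|^2}{1+p^2}+\frac{\|V\|^2+\|\delta\|^2}{1-p^4}.
\end{equation}
Finally $\|V\|^2=W^2m\pm2W\la\delta(1-\tau t)\ra+\|\delta\|^2$, so by \eqref{delta2}
\[
\|V\|^2+\|\delta\|^2\le\frac{W^2m}{(1-p^2)^2}\Bigl[(1-p^2)(1+2p\tau+p^2)+2p^2(1+p)q\Bigr].
\]
The first term in the bracket equals $q^2-p^2(\tau+p)^2\le q^2$. Thus the last fraction in \eqref{almost} is at most $B$.
\end{proof}

\begin{lemma}\label{crit}
Let $E$ be an interior minimizer with $b(E)\ne0$, and let $B$ be as in Lemma \ref{cov}. If
\begin{equation}\label{R}
-P(E)\,\pa_r^2\Psi\cdot B<1\qquad\text{and}\qquad\frac p\tau B+\frac{2p\tau}{1+p^2}<1,
\end{equation}
then $\nu=\pm e$ $\sigma$-almost everywhere.
\end{lemma}

\begin{proof}
Let $K$ be the matrix with eigenvalue $B$ on $e$ and eigenvalue $B+2\tau^2/(1+p^2)$ on $e^\perp$. It commutes with $A$, and \eqref{R} says that the eigenvalues of $AK$ are at most some $\lambda<1$. Take a unit vector $\omega\perp e$ and set $M:=\la\nu_\omega^2\ra$, $z:=Ag$ and $Q:=g\cdot Ag=\la\nu_\omega x_z\ra$. Since $\la\nu_\omega\ra=0$, the Cauchy--Schwarz inequality and Lemma \ref{cov} give
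\[
Q^2\le M\,z\cdot Kz\le\lambda MQ .
\]
By \eqref{second} we have $M\le Q$, and so $M=0$.
\end{proof}

The next lemma is the source of the number $2$ in the Main Theorem.

\begin{lemma}\label{calc}
Let $0<p<1$, $\zeta\ge4p/(1-p)^2$ and $\tau=\tanh\zeta$. Then
\[
\text{\rm(a)}\ \ (1-p\tau)\,\Xi(p,\tau)<1,\qquad\qquad
\text{\rm(b)}\ \ \frac{2\zeta}{\sinh2\zeta}\,\Xi(p,\tau)+\frac{2p\tau}{1+p^2}<1 .
\]
\end{lemma}

\begin{proof}
Inequality (a) is equivalent to
\[
2(1+p)\frac{1-p\tau}{1+p\tau}+p^2<\frac\tau p .
\]
Since $\tau\ge\zeta/(1+\zeta)\ge4p/(1+p)^2$, the left side is at most
\[
2(1-p)\frac{(1+p)(1+3p)}{1+2p+5p^2}+p^2\le\frac52(1-p)+p^2,
\]
where the last step amounts to $13p^2-6p+1\ge0$. The right side is at least
\[
\frac4{(1+p)^2}=(1-p)\frac{4+4p+3p^2+p^3}{(1+p)^2}+p^2>\frac52(1-p)+p^2 .
\]

For (b) we use $\sinh(2\zeta)/(2\zeta)\ge1+\frac23\zeta^2$. It then suffices to prove
\[
(1+p^2)\,\Xi(p,\tau)<\bigl(1+\tfrac23\zeta^2\bigr)(1+p^2-2p\tau).
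\]
The left side is at most
\[
\frac1{1-p^2}+\frac{2p^2}{1-p}=1+p^2+\frac{p^2}{1-p}\Bigl(2+\frac{p^2}{1+p}\Bigr)\le1+p^2+\frac{5p^2}{2(1-p)} .
\]
Since $\tau\le\min\{1,\zeta\}$, the right side is at least
\[
1+p^2-2p\zeta+\tfrac23\zeta^2(1-p)^2\ge1+p^2+\tfrac23p\zeta\ge1+p^2+\frac{8p^2}{3(1-p)^2}.\qedhere
\]
\end{proof}

For the Main Theorem we make the choice
\begin{equation}\label{choice}
v_0=\Phi(2),\qquad v_1=1,\qquad\Psi(v,r)=J(\max\{v,v_0\},r).
\end{equation}

\begin{theorem}\label{red}
With the choice \eqref{choice}, let $E$ be an interior minimizer with $\G(E)\le0$ and $|b(E)|<I(\max\{\gamma(E),v_0\})$. Then $\nu=\pm e$ almost everywhere, for a suitable choice of $e$ if $b(E)=0$.
\end{theorem}

\begin{proof}
Consider the quantities \eqref{par} at the point $(\max\{\gamma(E),v_0\},|b(E)|)$. We have $\alpha\ge2$, and $0\le c\le\bar c$ by Lemma \ref{var}. The assumption $\G(E)\le0$ means $P(E)\le J$, which implies $\tau\ge\theta$.

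Suppose first that $b(E)\ne0$. We may assume $\tau<1$, as otherwise $\nu=e$. Since $\bar c\ge2(1+p)$, we can take $C=\bar c$ in Lemma \ref{cov}. Note that $\eta=p\alpha^2/(1-p)^2\ge4p/(1-p)^2$. By \eqref{derJ}, \eqref{B} and Lemma \ref{calc}(a) with $\zeta=\eta$,
\[
-P(E)\,\pa_r^2J\cdot B\le(1-p\theta)\,\frac{1-\tau^2}{1-\theta^2}\,\Xi(p,\tau)\le(1-p\theta)\,\Xi(p,\theta)<1 .
\]
Next write $\tau=\tanh\zeta$, so that $\zeta\ge\eta$. Then
\[
\frac p\tau B=\frac{\eta(1-\tau^2)}\tau\,\Xi(p,\tau)\le\frac{2\zeta}{\sinh2\zeta}\,\Xi(p,\tau).
\]
Lemma \ref{calc}(b) gives the second inequality in \eqref{R}, and Lemma \ref{crit} applies.

Now suppose that $b(E)=0$. Then $p=0$, $\bar c=\alpha$, and $A\le\alpha^{-2}\,\mathrm{Id}$ by \eqref{derJ}. The matrix $\la\nu\otimes x\ra$ is symmetric by \eqref{div}, so it has a unit eigenvector $\omega$ with $M:=\la\nu_\omega^2\ra>0$. Let $U:=\la x_\omega\nu_\omega\ra$ and $X:=\la x_\omega^2\ra$. By \eqref{second}, $\alpha^2M\le U^2\le MX$, and so $X\ge\alpha^2$. By \eqref{first} with $Y=x_\omega\omega$, we have $X=1-M+cU\le1-M+\alpha\sqrt{MX}$. Therefore
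\[
\alpha\sqrt M\ge\sqrt X-\frac{1-M}{\sqrt X}\ge\alpha-\frac{1-M}\alpha ,
\]
that is, $\alpha^2(1-\sqrt M)\le1-M$. As $\alpha^2>2$, this forces $M=1$, and we take $e=\omega$.
\end{proof}

\section{The one dimensional case}

\begin{lemma}\label{1d}
An interior minimizer of \eqref{G} with $\nu=\pm e$ almost everywhere is a strip of volume at least $v_0$.
\end{lemma}

\begin{proof}
The derivatives of $\chi_E$ in the directions orthogonal to $e$ vanish. Hence $E=\{x:x_e\in F\}$, where $F\subset\R$ is a locally finite union of intervals. Testing \eqref{first} with fields $G(x_e)e$, we see that a boundary point $\xi$ of $F$ with normal $t=\pm1$ satisfies $\xi=ct/(1+pt)$. If $c=0$, then $\gamma(E)\in\{0,1/2,1\}$, which is excluded. So $c>0$, and Lemma \ref{var} gives $\gamma(E)\ge v_0$. The only possible right endpoint of $F$ is $c/(1+p)$, and the only possible left endpoint is $-c/(1-p)$. Thus $F$ is an interval or a half-line containing the origin.
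\end{proof}

\begin{proof}[\bf Proof of the Main Theorem]
Make the choice \eqref{choice} and let $E$ be a minimizer. Suppose that $\G(E)<0$. Since $\Psi\le2\varphi(2)<\varphi(0)$, the Gaussian isoperimetric inequality gives $\gamma(E)>1/2$. We also have $|b(E)|<I(\max\{\gamma(E),v_0\})$, because otherwise $\G(E)\ge P(E)-|b(E)|\ge0$. In particular $\gamma(E)<1$, and $E$ is interior. By Theorem \ref{red} and Lemma \ref{1d}, $E$ is a strip of volume at least $v_0$. Then $\G(E)=0$, a contradiction. This proves \eqref{main}.

If $E$ gives equality in \eqref{main}, it minimizes $\G$. Either it is a half-space, or $|b(E)|<I(\gamma(E))$ and the same argument shows that it is a strip.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
We claim that $J(\Phi(s),r)$ is a strictly concave function of $r^2$, or equivalently that $p/r$ is strictly increasing in $r$. By \eqref{par} and \eqref{derJ},
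\[
\frac rp\,\pa_rp=(1-p\theta)\,\frac{\sinh2\eta}{2\eta}.
\]
This exceeds $1$ by Lemma \ref{calc}(b), since $\Xi\ge1$ and $1+p^2\le2$. Hence $J+\frac\varrho2r^2$ attains its minimum on $[0,\varphi(s)]$ only at the endpoints. Its values there are $2\varphi(a)$ and $\varphi(s)+\frac\varrho2\varphi(s)^2$. The conclusion follows from the Main Theorem.
\end{proof}

\section{Arbitrary volumes}

\noindent
For small $s$ we follow $J$ only near the half-space, and then let the slope $p$ decrease to zero. This must be done slowly enough to preserve \eqref{R}.

\begin{proof}[\bf Proof of Theorem \ref{all}]
Fix $s>0$, and let $v_0=\Phi(s)$, $v_1=\Phi(1.05s)$ and $I_0=\varphi(s)$. For $0\le r<I_0$ write $\eps:=I_0-r$ and $L:=\log(I_0/\eps)$.

\smallskip\noindent
\textbf{Step 1.} We construct $\Psi$. For the strip with parameters $(v_0,r)$ let $y_0(L):=(1-p)^{-2}=\bigl(\frac{\alpha+\beta}{2\alpha}\bigr)^2$. Along this family
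\[
\frac{d\alpha}{d\beta}=-\frac{\varphi(\beta)}{\varphi(\alpha)},\qquad\frac{d\eps}{d\beta}=-(\alpha+\beta)\varphi(\beta).
\]
As $\beta\to\infty$ we get $\alpha\to s$, $\eps\sim\varphi(\beta)$ and $dL/d\beta\sim\beta$. Hence $y_0'(L)\to1/(2s^2)$.

Let $p_*\in(0,1)$ and $\kappa>0$ be constants depending only on $s$, to be fixed in Step 2, and then let $L_1$ be large. Since the limit of $y_0'$ is smaller than $0.55/s^2$, there is a $C^1$ function $y$ with $1\le y\le y_0$ such that
\begin{gather*}
y=1\ \text{ for }L\le L_1,\qquad y=y_0\ \text{ for all large }L,\\
0\le y'\le0.55/s^2\ \text{ everywhere},\qquad y'\le\kappa\ \text{ where }y\le(1-p_*)^{-2}.
\end{gather*}
Define $\psi$ by $\psi=I_0$ on $[I_0,\infty)$ and $-\psi'(r)=1-y^{-1/2}$ on $[0,I_0)$. Then $\psi\le J(v_0,\cdot)$, with equality on some interval $[r_s,I_0]$ with $r_s<I_0$. Also $\psi\le I_0+\min\{\eps,I_0e^{-L_1}\}$, and $\psi$ is constant on $[0,I(v_1)]$ if $L_1$ is large. We set
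\[
\Psi(v,r):=\psi(r)-2.1\,s\,(v-v_0)_+ .
\]

We claim that $\G\ge0$ on strips with volume $v\in[v_0,v_1)$. If $r\ge I(v_1)$, then $\varphi(\alpha)\ge r$ gives $\bar c\le2\alpha\le2.1s$ along the segment from $(v_0,r)$ to $(v,r)$. So $J(v,r)\ge\Psi(v,r)$ by \eqref{derJ}. For smaller $r$ we have $J(v,r)\ge J(v,I(v_1))\ge\Psi(v,I(v_1))=\Psi(v,r)$.

If $L_1$ is large, the Gaussian isoperimetric inequality gives $\G>0$ on sets of volume $1/2$. It does the same on sets of volume $v_1$, because $I_0-I(v_1)\le1.05s(v_1-v_0)$. Moreover $\G(E)\ge P(E)-|b(E)|\ge0$ if $|b(E)|\ge I_0$.

\smallskip\noindent
\textbf{Step 2.} Let $E$ be a minimizer with $\G(E)\le0$ and $r=|b(E)|<I_0$. It is interior by Step 1. We show that $\nu=\pm e$. If $L\le L_1$, then $A=0$ and this follows from \eqref{second}.

Let $L>L_1$. Now $p=1-y^{-1/2}$ and $-\psi''=(1-p)^3y'/(2\eps)$. From $I_0-\eps\le P(E)\le I_0+\eps$ we get
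\[
1-\tau^2\le2(1-\tau)\le\frac{4\eps}{P(E)}\le8e^{-L}.
\]
We apply Lemma \ref{cov} with $C=\max\{2.1s,\,4\sqrt{1-p^2}\}$ and obtain
\begin{equation}\label{R1}
-P(E)\,\psi''B\le2y'C^2\,\frac{(1-p)\,\Xi(p,\tau)}{(1+p)^2}.
\end{equation}
The last fraction is bounded by $5$, and it tends to $3/16$ as $(p,\tau)\to(1,1)$. Note that $2\cdot0.55\cdot2.1^2\cdot\frac3{16}<1$. So we can fix $p_*$ such that the right side of \eqref{R1} is less than $1$ whenever $p,\tau\ge p_*$ and $y'\le0.55/s^2$. We then fix $\kappa$ such that it is less than $1$ whenever $y'\le\kappa$. For large $L_1$ we have $\tau\ge p_*$, and the first inequality in \eqref{R} follows.

For the second, $pB/\tau=O(e^{-L}y^{3/2})$ with a constant depending only on $s$, whereas $1-\frac{2p\tau}{1+p^2}\ge\frac1{2y}$. Since $y\le y_0=O(L)$, it too holds when $L_1$ is large. Lemma \ref{crit} gives $\nu=\pm e$.

By Lemma \ref{1d}, $E$ is a strip of volume at least $v_0$, and so $\G(E)\ge0$ by Step 1. Hence $\G\ge0$ on all competitors. For sets of volume $v_0$ with $|b(E)|\ge r_s$ this is \eqref{main}. A set giving equality is a minimizer, so it is a half-space or, by the above, a strip. No constant depends on $n$.

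\smallskip\noindent
\textbf{Step 3.} Let $s=0$ and $\lambda>0$. In $\R^{k+1}$ consider
\[
E_k:=\{x_0<\lambda u_k+d_k\},\qquad u_k:=(2k)^{-1/2}\sum_{i=1}^k(x_i^2-1),
\]
with $d_k$ chosen so that $\gamma(E_k)=1/2$. The function $u_k$ is asymptotically standard normal, $d_k\to0$, and $|\nabla u_k|^2\to2$ in $L^1$. Therefore
\begin{align*}
|b(E_k)|&=\int\varphi(\lambda u_k+d_k)\,d\gamma\to r:=\frac{\varphi(0)}{\sqrt{1+\lambda^2}},\\
P(E_k)&=\int\varphi(\lambda u_k+d_k)\sqrt{1+\lambda^2|\nabla u_k|^2}\,d\gamma\to r\sqrt{1+2\lambda^2}.
\end{align*}
So $P(E_k)^2\to2\varphi(0)^2-r^2$. For strips of volume $1/2$, as $\beta\to\infty$, we have $\varphi(0)\alpha\sim1-\Phi(\beta)=o(\varphi(\beta))$. Consequently, for large $\beta$,
\[
J^2+r^2=2\varphi(\alpha)^2+2\varphi(\beta)^2\ge2\varphi(0)^2(1-\alpha^2)+2\varphi(\beta)^2>2\varphi(0)^2 .
\]
Thus $E_k$ violates \eqref{main} for every small $\lambda$ and all large $k$.
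\end{proof}

\section{Symmetric sets in high dimension}\label{sec sym}

\noindent
Viana \cite[Corollary 1.3]{Viana} states the following.
\begin{itemize}
\item[(V)] Among antipodally symmetric subsets of a round sphere with given volume, the perimeter is minimized by a set of the form $\{x_1^2+\dots+x_k^2\le\rho^2\}$.
\end{itemize}
We were unable to verify one step of the proof in the arXiv version, namely the case $\beta_0=0$ of the lemma on critical points of the auxiliary function $F$. For this reason we treat (V) as a hypothesis. Nothing above depends on it, and it gives no information on non-symmetric sets. Its consequence for symmetric sets, through the classical Poincar\'e limit, seems worth recording. Let $I_k(v)$ be the perimeter of the centered ball of volume $v$ in $\R^k$.

\begin{proposition}
Assume {\rm(V)}. Then every symmetric set $E\subset\R^n$ of volume $v\in(0,1)$ satisfies
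\[
P(E)\ge\inf_{k\ge1}\min\{I_k(v),I_k(1-v)\}.
\]
If $v\ne1/2$, the infimum is attained at some $k(v)$. Hence a round cylinder or its complement is a minimizer in every dimension $n\ge k(v)$.
\end{proposition}

\begin{proof}
Approximate $E$ in volume and perimeter by bounded smooth symmetric sets. Lift these by the coordinate projection to the sphere of radius $\sqrt N$ in $\R^N$, with its normalized measure. The projection is $1$-Lipschitz, and the projected density converges locally uniformly to the Gaussian one. By (V) and a diagonal argument we get sets $\{x_1^2+\dots+x_{k_N}^2\le\rho_N^2\}$, along a sequence $N\to\infty$, whose volumes tend to $v$ and whose perimeters have upper limit at most $P(E)$.

If $k_N$ or $N-k_N$ equals a fixed $k$ along a subsequence, the perimeters converge to $I_k(v)$ or $I_k(1-v)$ respectively. Otherwise both tend to infinity. The angular distance $\vartheta$ from the core of the set has log-concave density proportional to $\sin^{k_N-1}\vartheta\,\cos^{N-k_N-1}\vartheta$. By Laplace's method the density of $\sqrt N\vartheta$, centered at its mode, converges uniformly to the normal density with variance $1/2$. So the perimeters converge to $\sqrt2\,I(v)$. Laplace's method applied to $\rho^{k-1}e^{-\rho^2/2}$ gives
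\[
I_k(v)=\sqrt2\,I(v)\Bigl(1-\frac{\Phi^{-1}(v)}{3\sqrt{2k}}+O\Bigl(\frac1k\Bigr)\Bigr).
\]
Thus the infimum is at most $\sqrt2\,I(v)$, which proves the inequality. For $v\neq1/2$ it is strictly smaller than the limit $\sqrt2\,I(v)$ of the sequence, and so it is attained.
\end{proof}

\end{document}
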